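\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bb}{\mathfrak b}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\lct}{\operatorname{lct}}
\title[Anticanonical volumes and hypersurface singularities]{Doubly exponential anticanonical volumes with hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct Fano varieties with only hypersurface singularities whose anticanonical volumes are doubly exponential in the dimension. They can be chosen terminal, locally factorial, and smooth in any prescribed codimension. The examples are hypersurfaces in towers of projective bundles. We also prove that the largest volume of an $n$-dimensional canonical hypersurface $X$ in a smooth projective toric variety $Z$, with $-(K_Z+X)$ ample, is $2^{2^{\Theta(n)}}$.
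\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The ground field is $\C$.

Fano varieties of dimension $n$ with $\epsilon$-lc singularities have bounded anticanonical volume, by Birkar's theorem \cite{Bir21}. Bie, Du and Yu \cite[Theorem~1.1]{BDY} found the optimal dependence on $\epsilon$:
\[
 \vol(-K_X)\le C_n\epsilon^{-(2^n-n-1)}.
\]
Their constant $C_n$ involves the largest volume of a terminal Fano $n$-fold. We study the dependence on $n$, and ask which singularities are needed to make the volume grow doubly exponentially.

The standard examples of such growth are weighted projective spaces built from Sylvester's sequence. They are extremal among canonical toric Fano varieties \cite{BKN}, and Ambro's variants \cite{Amb16} show that the exponent of $\epsilon$ above is optimal. Kasprzyk \cite{Kas13} gave terminal examples, and Wang \cite{Wang} gave Gorenstein terminal ones. For smooth Fano varieties, the method of Koll\'ar, Miyaoka and Mori \cite{KMM} gives a doubly exponential upper bound. However, smooth toric Fano varieties have volume at most $2^{O(n^2\log n)}$, by results of Debarre \cite{Deb03} and Casagrande \cite{Cas06}. Since locally factorial toric varieties are smooth, the toric examples might suggest that doubly exponential growth requires non-Cartier divisors, or singularities of large embedding dimension.

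Neither is required.

\begin{theorem}\label{thm:main}
Let $d\ge4$ and $n\ge6d$ be integers. There is a Fano $n$-fold $X$ such that
\begin{equation}\label{eq:main}
 \vol(-K_X)\ge2^{2^{n/(3d)-3}},\qquad \alpha(X)\le2^{-2^{n/(3d)-3}},
\end{equation}
and the following hold.
\begin{enumerate}
\item $X$ is a hypersurface in a smooth projective toric variety.
\item $X$ is terminal and locally factorial.
\item $\Sing X$ has codimension at least $d$, and every divisor over $X$ with centre in $\Sing X$ has log discrepancy at least $d$.
\item $-K_X$ is very ample and has degree at least $d$ on every curve.
\end{enumerate}
\end{theorem}

Here $\alpha(X)$ is the global log canonical threshold. We know of no earlier examples of doubly exponential volume with hypersurface singularities. The parameter $d$ may grow with $n$, which gives the following consequence.

\begin{corollary}\label{cor:codim}
For every $K>0$ there is $c>0$ with the following property. In every sufficiently large dimension $n$, some terminal, locally factorial Fano variety with hypersurface singularities is smooth outside codimension $cn/\log n$ and has anticanonical volume at least $2^{n^K}$.
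\end{corollary}

Within the class used for the construction, doubly exponential growth is the true order. Let $V(n)$ be the supremum of $\vol(-K_X)$, where $X$ is a normal prime divisor with canonical singularities in a smooth projective toric $(n+1)$-fold $Z$, and $-(K_Z+X)$ is ample.

\begin{theorem}\label{thm:order}
For every $n\ge4$,
\[
 3^{n/3-2}\le\log_2V(n)\le(n+1)2^{n+4}.
\]
\end{theorem}

These results complement the theorem of \cite{BDY} and do not strengthen it. Our upper bound covers only the class just described, and we do not determine the base of the inner exponential. The examples do not give smooth Fano varieties of doubly exponential volume.

\subsection{Outline of the proof}
We use towers of projective bundles, as Debarre does in \cite{Deb03}, and a recursion of Sylvester type, as in \cite{ZPW,Amb16}. The new ingredient is a hypersurface which stays Fano although the tower is twisted by doubly exponential amounts.

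Suppose that a hypersurface $f=0$ is homogeneous for weights $w$ on the coordinates. Twisting it by $w$ over a projective space lowers the anticanonical degree of a minimal section by the log discrepancy
\[
 \sum_y w(y)-w(f).
\]
The twisted variety can therefore be Fano when this difference is small, however large the weights are. Now let $t$ be a coordinate on the base, and let $g$ be a monomial of weight $w(f)+s$. Replace $f$ by $tf+g$ and give $t$ the weight $s$. The log discrepancy is unchanged. On the other hand, a monomial of weight $s$ acquires degree $s$ over the base after twisting, so multiplying it by $t^s$ raises its weight to $s(s+1)$. Repeating these two operations squares $s$ each time, at a bounded cost in dimension.

We give all the steps at once, in Cox coordinates. Section~\ref{sec:prelim} describes the towers. Section~\ref{sec:system} constructs a monomial linear system and bounds its log discrepancies. Section~\ref{sec:member} studies the general member, and Section~\ref{sec:volume} proves the theorems. Section~\ref{sec:examples} contains examples and questions.

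\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Our terminology follows \cite{KM98}. We write $A(v,Y,B)$ for the log discrepancy of a normalized divisorial valuation $v$, and omit $B$ when it is zero. For a Fano variety $X$, the number $\alpha(X)$ is the infimum of $\lct(X;\Gamma)$ over effective $\Gamma\sim_\Q-K_X$.

Let $Z$ be a smooth projective toric variety with invariant prime divisors $D_\rho$. A \emph{toric valuation} is the divisorial valuation of a primitive vector in the cocharacter lattice. It satisfies
\begin{equation}\label{eq:toricA}
 A(v,Z)=\sum_\rho v(D_\rho).
\end{equation}
The symbol $\Vol$ denotes volume, normalized so that the relevant lattice has covolume one.

\begin{lemma}[Standard results]\label{lem:standard}
Let $Z$ be a smooth variety.
\begin{enumerate}
\item If $X\subset Z$ is a reduced divisor, then $(Z,X)$ is plt if and only if $X$ is normal and klt.
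\item A hypersurface in $Z$ whose singular locus has codimension at least four in the hypersurface is locally factorial.
\item Suppose that $Z$ is projective and toric, $L$ is an ample Cartier divisor, and $V\subseteq W$ are orbit closures. Then $L^{\dim V}\cdot V\le L^{\dim W}\cdot W$.
\item An $N$-dimensional lattice polytope with exactly one interior lattice point has volume at most $14^{N2^{N+1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), see \cite[Theorem~5.50 and Proposition~5.51]{KM98}. Part (2) is Grothendieck's theorem \cite[XI, Corollaire~3.14]{SGA2}, and (4) is due to Lagarias and Ziegler \cite[Theorem~1]{LZ}.

For (3), it suffices to treat $\dim W=\dim V+1$. The degree of an orbit closure is $(\dim F)!\Vol(F)$, where $F$ is the corresponding face of the polytope of $L$. The face of $W$ contains a pyramid of lattice height at least one over the face of $V$. This gives the inequality.
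\end{proof}

\subsection{Towers of projective bundles}\label{sec:tower}
Let $B_0,\ldots,B_\ell$ be disjoint finite sets of variables, called \emph{blocks}, each with at least two elements. Give every variable $y$ an integer weight $w(y)\ge0$, and assume that each block contains a variable of weight zero. Let $(\C^*)^{\ell+1}$ act by
\[
 y\longmapsto\lambda_b\prod_{c>b}\lambda_c^{-w(y)}\cdot y\qquad(y\in B_b),
\]
and put
\[
 Z=\Bigl(\prod_{b=0}^{\ell}(\C^{B_b}\setminus\{0\})\Bigr)\Big/(\C^*)^{\ell+1}.
\]
Forgetting $B_0$, then $B_1$, and so on, presents $Z$ as a tower of projectivized split vector bundles. It is a smooth projective toric variety of dimension $\sum_b(|B_b|-1)$. Choosing one variable from each block and setting these equal to one gives a standard affine chart. The other variables are its coordinates.

Write $D_y=(y=0)$. Let $H_b$ be the class of $D_y$ for a variable $y\in B_b$ of weight zero. Then
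\begin{equation}\label{eq:variable}
 D_y\sim H_b-w(y)\sum_{c>b}H_c\qquad(y\in B_b).
\end{equation}
For a Laurent monomial $M$, let $\delta_b(M)$ be its degree in $B_b$. Let $w_{<b}(M)$ be the weight of its part in $B_0\cup\cdots\cup B_{b-1}$, with $w_{<0}(M)=0$. By \eqref{eq:variable}, the class of $M$ is
\begin{equation}\label{eq:class}
 [M]=\sum_{b=0}^{\ell}\bigl(\delta_b(M)-w_{<b}(M)\bigr)H_b.
\end{equation}

\begin{lemma}\label{lem:ample}
The integral divisor $\sum_bc_bH_b$ is base point free if all $c_b\ge0$, and very ample if all $c_b\ge1$.
\end{lemma}
\begin{proof}
Fix a standard chart, given by variables $y_b\in B_b$. Define $M=\prod_by_b^{\delta_b}$ recursively by $\delta_b=c_b+w_{<b}(M)$. The exponents are nonnegative. By \eqref{eq:class}, $M$ is a section of the given class, and it has no zero on the chart. This proves the first assertion.

If all $c_b\ge1$, then all $\delta_b\ge1$, so the chart is exactly $(M\ne0)$. Given $y\in B_b\setminus\{y_b\}$, replace one factor $y_b$ of $M$ by $y$, and recompute the exponents of $y_c$ for $c>b$ by the same recursion. This gives a section $M'$ of the same class, and $M'/M$ is the coordinate $y$ of the chart. Hence the divisor is very ample.
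\end{proof}

\section{A monomial linear system}\label{sec:system}

\subsection{The weights}
Fix positive integers $d,q,\ell$ and an integer $e\ge2d$. Set
\begin{equation}\label{eq:recursion}
 s_0=1,\qquad s_b=s_{b-1}(s_{b-1}+1)^q.
\end{equation}
We divide the blocks into \emph{groups}:
\[
 B_0=G_{0,0}\sqcup G_{0,1},\qquad
 B_b=G_{b,0}\sqcup G_{b,1}\sqcup\cdots\sqcup G_{b,q}\quad(1\le b\le\ell).
\]
All variables in a group have the same weight. The sizes and weights are as follows, where $1\le b\le\ell$ and $1\le r\le q$:
\[
\begin{array}{c|cccc}
 \text{group}&G_{0,0}&G_{0,1}&G_{b,0}&G_{b,r}\\\hline
 \text{size}&e&d&2d&d\\
 \text{weight}&0&1&0&(s_{b-1}+1)^r-1
\end{array}
\]
Let $Z$ be the resulting tower. It has dimension $n+1$, where
\begin{equation}\label{eq:dimension}
 n=e+d-2+\ell\bigl(d(q+2)-1\bigr).
\end{equation}

A \emph{selection} is a choice of one variable $y_{b,r}$ from every group $G_{b,r}$. For each selection, define
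\[
 P=\prod_{b=1}^{\ell}\prod_{r=1}^{q}y_{b,r},\qquad
 m_0=y_{0,1},\qquad m_b=m_{b-1}\,y_{b,q}^{\,s_{b-1}}\quad(1\le b\le\ell),
\]
and
\begin{equation}\label{eq:phi}
 \varphi_0=y_{0,0},\qquad
 \varphi_{b,r}=m_{b-1}\,\frac{y_{b,r-1}^{\,s_{b-1}+1}}{y_{b,r}}
 \quad(1\le b\le\ell,\ 1\le r\le q).
\end{equation}
The class and weight of each of these Laurent monomials are independent of the selection.

\begin{lemma}\label{lem:classes}
The monomial $m_b$ has weight $s_b$, and $[m_\ell]=H_0$. Every $\varphi$ in \eqref{eq:phi} has weight zero and class $H_0$.
\end{lemma}
\begin{proof}
Write $s=s_{b-1}$. By induction,
\[
 w(m_b)=s+s\bigl((s+1)^q-1\bigr)=s_b.
\]
Thus $\delta_0(m_\ell)=1$ and $\delta_c(m_\ell)=s_{c-1}=w_{<c}(m_\ell)$ for $c\ge1$. Formula \eqref{eq:class} gives $[m_\ell]=H_0$.

The assertion for $\varphi_0$ holds by definition. For the others,
\[
 w(\varphi_{b,r})=s+(s+1)\bigl((s+1)^{r-1}-1\bigr)-\bigl((s+1)^r-1\bigr)=0.
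\]
We have $\delta_0(\varphi_{b,r})=1$. For $1\le c\le b$, both $\delta_c(\varphi_{b,r})$ and $w_{<c}(\varphi_{b,r})$ equal $s_{c-1}$. For $c>b$, both are zero. So the class is again $H_0$.
\end{proof}

The denominator of each $\varphi$ divides $P$. Hence every $(P\varphi)^d$ is a global section of the class
\[
 Y=d\bigl([P]+H_0\bigr).
\]
Let $\Lambda\subseteq|Y|$ be spanned by these sections, for all selections and all $\varphi$ in \eqref{eq:phi}. Let $\bb$ be its base ideal.

\begin{lemma}\label{lem:adjoint}
The divisor $L=-(K_Z+Y)$ satisfies
\begin{equation}\label{eq:L}
 L\sim eH_0+d(H_1+\cdots+H_\ell).
\end{equation}
In particular, $L$ is very ample and has degree at least $d$ on every curve.
\end{lemma}
\begin{proof}
Summing the classes of all the variables, group by group, gives
\[
 -K_Z\sim eH_0+d\Bigl(H_0-\sum_{b\ge1}H_b\Bigr)+2d\sum_{b\ge1}H_b+d[P].
\]
Subtract $Y$ to obtain \eqref{eq:L}. By Lemma~\ref{lem:ample}, $L$ and $H_0+\cdots+H_\ell$ are very ample, and $L-d(H_0+\cdots+H_\ell)$ is nef.
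\end{proof}

\subsection{The discrepancy estimate}
The next inequality controls the singularities on all charts at once.

\begin{proposition}\label{prop:discrepancy}
Every toric valuation $v$ with $v(\bb)>0$ satisfies
\begin{equation}\label{eq:discrepancy}
 A(v,Z)-v(\bb)\ge d.
\end{equation}
Consequently, $\Bs\Lambda$ has codimension at least $d+1$ in $Z$.
\end{proposition}
\begin{proof}
Write $v(y)=v(D_y)$, a nonnegative integer, and extend this notation additively to Laurent monomials. In each group select a variable $y_{b,r}$ of least value, and call that value $\mu_{b,r}$. By \eqref{eq:toricA} and the sizes of the groups,
\[
 A(v,Z)\ge2d\sum_{b=0}^{\ell}\mu_{b,0}+d\mu_{0,1}+d\,v(P).
\]
For every $\varphi$ attached to this selection, $v(\bb)\le d\,v(P)+d\,v(\varphi)$. Therefore
\begin{equation}\label{eq:selection}
 A(v,Z)-v(\bb)\ge d\Bigl(2\sum_{b=0}^{\ell}\mu_{b,0}+\mu_{0,1}-v(\varphi)\Bigr).
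\end{equation}

Suppose first that $\mu_{0,1}$ or some $\mu_{b,0}$ is positive. Take $\varphi=\varphi_0$. The bracket in \eqref{eq:selection} is then
\[
 \mu_{0,0}+2\sum_{b\ge1}\mu_{b,0}+\mu_{0,1}\ge1.
\]

Suppose now that all these numbers vanish. Then $v(\varphi_0)=0$, so $v(\bb)>0$ forces $v(P)>0$. Let $(b,r)$, with $b,r\ge1$, be the lexicographically first pair for which $\mu_{b,r}>0$. The numerator of $\varphi_{b,r}$ involves only $y_{0,1}$, the variables $y_{c,q}$ with $1\le c<b$, and $y_{b,r-1}$. All of them have value zero. Thus $v(\varphi_{b,r})=-\mu_{b,r}\le-1$, and \eqref{eq:selection} again gives \eqref{eq:discrepancy}.

Finally, a component of $\Bs\Lambda$ is an orbit closure. If it has codimension $c$, the valuation of its blowup has $A(v,Z)=c$ and $v(\bb)\ge1$. Hence $c\ge d+1$.
\end{proof}

\section{The general member}\label{sec:member}

Consider a standard chart on which every variable set equal to one has weight zero. The weights define a monomial valuation on this chart, which we also denote by $w$. It is a normalized toric valuation, since the variables of $G_{0,1}$ have weight one. By Lemma~\ref{lem:classes}, all the monomials spanning $\Lambda$ have the same order along $w$. Thus
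\begin{equation}\label{eq:w}
 w(\bb)=d\,w(P)>0,\qquad A(w,Z)=d+d\,w(P).
\end{equation}
So $w$ attains equality in \eqref{eq:discrepancy}.

\begin{proposition}\label{prop:member}
A general $X\in\Lambda$ is a Gorenstein canonical Fano $n$-fold with $-K_X\sim L|_X$. Its singular locus has codimension at least $d$, and every divisor over $X$ with centre in $\Sing X$ has log discrepancy at least $d$. Moreover,
\[
 \alpha(X)\le1/s_\ell.
\]
\end{proposition}
\begin{proof}
Take an equivariant log resolution $\pi:Z'\to Z$ of $\bb$ which is an isomorphism outside $\Bs\Lambda$. Since $w(\bb)>0$, we may assume that $w$ is represented by a divisor $E_w$ on $Z'$. Let $E_i$ be the exceptional divisors and $v_i$ their valuations. These are toric, and $v_i(\bb)>0$. By Proposition~\ref{prop:discrepancy},
\[
 a_i:=A(v_i,Z)-v_i(\bb)\ge d,
\]
and $\Lambda$ has no fixed component.

The strict transform $X'$ is a general member of a base point free system. By Bertini's theorem, $X'$ is smooth and $X'+\sum E_i$ has simple normal crossings. Also
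\begin{equation}\label{eq:pullback}
 K_{Z'}+X'=\pi^*(K_Z+X)+\sum_i(a_i-1)E_i.
\end{equation}
It follows that $X$ is reduced and $(Z,X)$ is plt. Hence $X$ is normal by Lemma~\ref{lem:standard}(1). Kodaira vanishing gives
\[
 H^1(Z,\OO_Z(-X))=H^1(Z,K_Z+L)=0.
\]
Thus $X$ is connected, and so irreducible. By adjunction, $-K_X\sim L|_X$ is Cartier and ample.

Restricting \eqref{eq:pullback} to $X'$ gives
\begin{equation}\label{eq:restrict}
 K_{X'}=(\pi|_{X'})^*K_X+\sum_i(a_i-1)E_i|_{X'}.
\end{equation}
All coefficients are nonnegative, so $X$ is canonical. Its singular locus lies in $\Bs\Lambda$, which has codimension at least $d$ in $X$. If a divisorial valuation $v$ has centre in $\Sing X$, its centre on $X'$ lies in some $E_i$. Then
\[
 A(v,X)\ge A(v,X')+(a_i-1)\ge d.
\]

It remains to estimate $\alpha(X)$. The ratio of two distinct monomials spanning $\Lambda$ is a nontrivial character of order zero along $E_w$. It restricts to a nonconstant function on $E_w$. The free system containing $X'$ is therefore nontrivial on $E_w$, and $X'\cap E_w\ne\emptyset$. Let $F$ be a component of this intersection. By \eqref{eq:w} and \eqref{eq:restrict}, its log discrepancy over $X$ is $d$.

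By Lemmas~\ref{lem:classes} and~\ref{lem:adjoint}, the invariant divisor
\[
 \Gamma=e\Div(m_\ell)+d\sum_{b=1}^{\ell}D_{y_{b,0}}
\]
belongs to $|L|$. It does not contain $X$, and its order along $E_w$ is $es_\ell$. Hence
\[
 \lct(X;\Gamma|_X)\le\frac{d}{es_\ell}\le\frac1{s_\ell}.\qedhere
\]
\end{proof}

\section{The volume estimates and the main theorems}\label{sec:volume}

\subsection{The lower bound}
\begin{proposition}\label{prop:lower}
The variety of Proposition~\ref{prop:member} satisfies
\[
 \vol(-K_X)\ge s_\ell\ge2^{q(q+1)^{\ell-1}}.
\]
\end{proposition}
\begin{proof}
Fix a selection and put $D=D_{y_{0,0}}$. The divisor of $(P\varphi_0)^d$ is effective, contains $D$, and is linearly equivalent to $X$. Since $L$ is ample,
\[
 \vol(-K_X)=L^n\cdot X\ge L^n\cdot D.
\]

The monomial $m_{\ell-1}$ involves exactly one variable from each of $B_0,\ldots,B_{\ell-1}$. Let $V$ be the orbit closure on which all the other variables of these blocks vanish. Then $V\subseteq D$, and $V\simeq\PP^k$ with homogeneous coordinates $B_\ell$, where
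\[
 k=d(q+2)-1\ge q+1.
\]
The section $m_\ell$ of $H_0$ restricts to $y_{\ell,q}^{\,s_{\ell-1}}$, so $H_0|_V$ has degree $s_{\ell-1}$. The other $H_b$ are nef. Thus $L|_V$ has degree at least $es_{\ell-1}\ge s_{\ell-1}+1$. By Lemma~\ref{lem:standard}(3),
\[
 L^n\cdot D\ge L^k\cdot V\ge(s_{\ell-1}+1)^{q+1}\ge s_\ell.
\]
The second inequality of the proposition follows from $s_1=2^q$ and $s_b\ge s_{b-1}^{q+1}$.
\end{proof}

\subsection{The upper bound}
The next argument reduces the volume to that of a polytope with one interior lattice point. It adapts the familiar argument for Gorenstein toric Fano varieties.

\begin{proposition}\label{prop:upper}
Let $Z$ be any smooth projective toric $(n+1)$-fold. Let $X\subset Z$ be a normal prime divisor with canonical singularities such that $L=-(K_Z+X)$ is ample. Then
\[
 \vol(-K_X)\le n!\cdot14^{(n+1)2^{n+2}}.
\]
\end{proposition}
\begin{proof}
If $X$ is invariant, it is a smooth toric Fano variety. Its anticanonical polytope has one interior lattice point, and Lemma~\ref{lem:standard}(4) applies directly.

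Otherwise, let $f$ be a Laurent polynomial defining $X$ on the torus, and let $Q$ be its Newton polytope. For a polytope $R$, put $h_R(u)=-\min_{m\in R}\langle m,u\rangle$. Let $u_\rho$ be the primitive ray generators of the fan. Then
\[
 X=\Div(f)+\sum_\rho h_Q(u_\rho)D_\rho,\qquad
 L\sim\sum_\rho\bigl(1-h_Q(u_\rho)\bigr)D_\rho.
\]
Let $R$ be the lattice polytope of the last divisor. Since this divisor is ample, its order along the toric valuation $v_u$ is $h_R(u)$. Also $v_u(f)=-h_Q(u)$. By \eqref{eq:toricA},
\[
 A(v_u,Z,X)=h_R(u)+h_Q(u)=h_{R+Q}(u).
\]

The pair $(Z,X)$ is plt by Lemma~\ref{lem:standard}(1), and $X$ is not invariant. Thus $h_{R+Q}(u)>0$ for every primitive $u$, and the origin is interior to $R+Q$. Moreover $h_{R+Q}(u_\rho)=1$. An interior lattice point $m$ therefore satisfies $\langle m,u_\rho\rangle\ge0$ for every $\rho$. The fan is complete, so $m=0$. Lemma~\ref{lem:standard}(4) now gives
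\[
 \Vol(R+Q)\le14^{(n+1)2^{n+2}}.
\]

Let $F_\rho$ be the facets of $R$. The first variation formula for volume gives
\[
 L^n\cdot X=n!\sum_\rho h_Q(u_\rho)\Vol(F_\rho)
 =n!\,\frac{d}{dt}\Big|_{t=0^+}\Vol(R+tQ).
\]
For $t\ge0$, the function $\Vol(R+tQ)$ is a polynomial with nonnegative coefficients. Its linear coefficient is at most its value at $t=1$, which proves the assertion.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q=1$ and
\[
 \ell=\left\lfloor\frac{n+1}{3d-1}\right\rfloor-1,\qquad e=n-d+2-\ell(3d-1).
\]
Then $\ell\ge1$, $\ell\ge n/(3d)-2$, $e\ge2d$, and \eqref{eq:dimension} holds. Let $X\in\Lambda$ be general. Since $s_\ell\ge2^{2^{\ell-1}}$, Propositions~\ref{prop:member} and~\ref{prop:lower} give \eqref{eq:main}, together with (1) and (3). Lemma~\ref{lem:adjoint} gives (4).

An exceptional divisor over $X$ has log discrepancy at least two if its centre meets the smooth locus, and at least $d$ otherwise. So $X$ is terminal. Since $d\ge4$, it is locally factorial by Lemma~\ref{lem:standard}(2).
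\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:codim}]
For large $n$, apply Theorem~\ref{thm:main} with
\[
 d=\left\lfloor\frac{n}{3(K\log_2n+3)}\right\rfloor.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Take $d=1$, $q=2$, $\ell=\lfloor(n-1)/3\rfloor$ and $e=n+1-3\ell$. Then $\ell\ge1$, $\ell\ge n/3-1$, $e\ge2$, and \eqref{eq:dimension} holds. By Lemma~\ref{lem:adjoint} and Proposition~\ref{prop:member}, the general $X\in\Lambda$ belongs to the class defining $V(n)$. Proposition~\ref{prop:lower} gives
\[
 \log_2V(n)\ge2\cdot3^{\ell-1}\ge3^{n/3-2}.
\]
The upper bound follows from Proposition~\ref{prop:upper}, because $n\le(16/14)^{2^{n+2}}$ and hence $n!\le(16/14)^{(n+1)2^{n+2}}$.
\end{proof}

\section{Examples and further discussion}\label{sec:examples}

\subsection{The first steps}
Take $d=q=1$ and $e=2$. Then $s_0,s_1,s_2,\ldots$ are $1,2,6,42,\ldots$, each one less than a Sylvester number. For $\ell=1$, the variety $Z$ is the blowup of $\PP^4$ along a line, and $X$ is the strict transform of a quadric containing that line.

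For $\ell=3$, write $z=y_{0,1}$ and $t_b=y_{b,1}$. Near the generic point of the centre of $w$, the equation of $X$ is, up to units multiplying its terms,
\[
 t_3\bigl(t_2(t_1+z)+zt_1^2\bigr)+zt_1^2t_2^3.
\]
The weights of $(z,t_1,t_2,t_3)$ are $(1,1,2,6)$. They add up to ten and the equation has weight nine, so the log discrepancy is one. The section $m_3=zt_1t_2^2t_3^6$ of $H_0$ has weight $42$.

\subsection{Further questions}
On a local complete intersection, Mori's lower bound for the dimension of the deformation space of a curve remains valid for curves meeting the smooth locus \cite[Section~II.1]{Kol96}. Theorem~\ref{thm:main} shows that this estimate cannot by itself give a volume bound of the form $2^{n^K}$. This remains so if one also uses terminality, local factoriality and very ampleness of $-K_X$.

Theorem~\ref{thm:order} places the base of the inner exponential between $3^{1/3}$ and $2$. In our construction with $d=1$, a block of dimension $q+1$ raises $s_b$ roughly to the power $q+1$, so $q=2$ is the best choice. We do not know whether other smooth ambient varieties give a larger base. In particular, we leave open whether hypersurface singularities can attain the base $2$ of the weighted projective examples.

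\end{document}
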